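\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Differential equations for spaces of polynomials]
{Differential equations for spaces of polynomials\\ of multiplicity one}
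\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Fuchsian operator annihilating a space of polynomials
whenever the exponents of the space have Littlewood--Richardson
multiplicity one. The order $N$ and the singular points
$z_1,\dots,z_n,\infty$ are arbitrary. The operator is an explicit product
of integer powers of $d/dx$ and of the $x-z_s$. For any multiplicity, we
give a closed formula for the sum of the operators with given exponents.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an $N$-dimensional space of polynomials in $x$. It is the
kernel of a unique monic operator
$$
D_V\ =\ \pa^N+u_1(x)\,\pa^{N-1}+\dots+u_N(x)\,,\qquad \pa=\frac d{dx}\,.
$$
This operator is Fuchsian. Its exponents at the singular points
$z_1,\dots,z_n,\infty$ encode irreducible $\gl_N$-modules
$L_1,\dots,L_n,L_0$. The number of spaces with these exponents, counted
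with multiplicities, is
$$
c\ =\ \dim\,(L_0\otimes L_1\otimes\dots\otimes L_n)^{\gl_N}.
$$
The coefficients of the corresponding operators are the eigenvalues of the
higher Gaudin Hamiltonians, see \cite{MV1}, \cite{MTV2}.

If $c=1$, the exponents determine the operator, and the problem is to
write it down. Mukhin and Varchenko \cite{MV3} solved this problem when
$n=2$ and $L_2$ is a symmetric power of the vector representation. In that
case $V$ contains a Jacobi--Pi\~neiro polynomial \cite{MV2}, and the
equation has no accessory parameters. Later Oshima \cite{O} constructed
scalar equations for all rigid spectral types, that is, for the irreducible
types without accessory parameters.

The condition $c=1$ is much weaker than rigidity. For three singular
points and regular highest weights there are $(N-1)(N-2)/2$ accessory
parameters, whatever the value of $c$. They have to be found from the
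condition that the solutions contain no logarithms.

In this paper we solve the problem for all $N$, all $n$, and all exponents
with $c=1$. The answer has the form
\begin{equation}\label{word}
D_V\ =\ T_0\,\pa^{\kappa_1}\,T_1\,\pa^{\kappa_2}\cdots\pa^{\kappa_q}\,T_q\,,
\qquad T_i=\prod_{s=1}^n(x-z_s)^{\kappa_{i,s}},\qquad q\le 2N-1\,.
\end{equation}
The product is taken in the ring of pseudo-differential operators. The
integers $\kappa_i,\kappa_{i,s}$ are computed from the exponents by an
explicit rule and do not depend on $z_1,\dots,z_n$. The precise statement,
examples, and a comparison with earlier work are in Section \ref{main sec}.

For $c\ge2$, formula \eqref{word} fails in general, and we do not find the
individual operators. In Section \ref{sum sec} we compute their sum, with
no restriction on the exponents.

\section{Spaces of polynomials with prescribed exponents}

Fix $n\ge1$ and distinct numbers $z_1,\dots,z_n\in\C$. Put $z_0=\infty$ and
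$$
t_0=1/x,\quad \ep_0=-1,\qquad t_s=x-z_s,\quad \ep_s=1\qquad(s=1,\dots,n).
$$
Let $\ord_s f$ be the order of a rational function $f$ in the coordinate
$t_s$. Thus $\ord_0f=-\deg f$. Let $\OO$ be the ring of rational functions
with no poles outside $z_0,\dots,z_n$. It is convenient to consider
finite-dimensional subspaces of $\OO$. Multiplication by a product of powers
of $t_1,\dots,t_n$ turns any of them into a space of polynomials. The
{\it exponents} of such a space at $z_s$ are the orders of its nonzero
elements.

If $f_1,\dots,f_p$ have distinct orders $e_1,\dots,e_p$ at $z_s$, then
their Wronskian satisfies
\begin{equation}\label{ordW}
\ord_s W(f_1,\dots,f_p)\ =\ e_1+\dots+e_p-\ep_s\binom p2 .
\end{equation}
Summing over $s$, we obtain the following lemma.

\begin{lem}\label{wr}
The sum of the exponents at $z_0,\dots,z_n$ of a $p$-dimensional subspace of
$\OO$ is at most $(n-1)\binom p2$. Equality holds if and only if the
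Wronskian of the subspace has no zeros outside $z_0,\dots,z_n$.\qed
\end{lem}

A {\it type} is an array $\bs a=(a_{s,j})$ of nonnegative integers, where
$s=0,\dots,n$ and $j=1,\dots,k_s$, such that $|\bs a|=\sum_ja_{s,j}$ does
not depend on $s$. Set
$$
\langle\bs a,\bs b\rangle\ =\
|\bs a|\,|\bs b|-\sum_{s=0}^n\ \sum_{j>j'}a_{s,j}\,b_{s,j'}\,.
$$
In particular,
$2\langle\bs a,\bs a\rangle=\sum_{s,j}a_{s,j}^2-(n-1)|\bs a|^2$.

A {\it scheme} $S$ of type $\bs m$ and order $N=|\bs m|\ge1$ is an array of
integers $\rho_{s,j}$ satisfying the Fuchs relation
\begin{equation}\label{fuchs}
\sum_{s,j}\Big(m_{s,j}\,\rho_{s,j}+\binom{m_{s,j}}2\Big)\ =\ (n-1)\binom N2 .
\end{equation}
The sets $\{\rho_{s,j},\rho_{s,j}+1,\dots,\rho_{s,j}+m_{s,j}-1\}$ are the
{\it blocks} of $S$ at $z_s$. The scheme is {\it dominant} if all blocks are
nonempty and $\rho_{s,j}+m_{s,j}<\rho_{s,j+1}$ for all $s$ and $j<k_s$.

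Let $S$ be dominant. An $N$-dimensional space $V\subset\OO$ is
{\it associated to $S$} if its set of exponents at each $z_s$ is the union
of the blocks at $z_s$. By Lemma \ref{wr}, every space of polynomials whose
singular points are among $z_0,\dots,z_n$ is associated to a dominant
scheme. The blocks are the maximal strings of consecutive exponents.

Introduce the numbers
$$
\la_{s,j}=\rho_{s,j}-\sum_{j'<j}m_{s,j'}\quad(s\ge1),\qquad
\la_{0,j}=\rho_{0,j}-\sum_{j'<j}m_{0,j'}+N-1,
$$
and put $\sigma(\bs a)=\sum_{s,j}\la_{s,j}a_{s,j}$. The numbers $\la_{s,j}$
increase strictly with $j$.

\begin{lem}\label{lowest}
Let $\bs a$ and $\bs m-\bs a$ be types, and let $p=|\bs a|$. The sum of the
$a_{s,j}$ smallest elements of the block $(s,j)$, taken over all $s,j$, equals
$$
(n-1)\binom p2+\sigma(\bs a)-\langle\bs a,\bs m-\bs a\rangle\,.
$$
In particular, $\sigma(\bs m)=0$.
\end{lem}
\begin{proof}
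The sum is
$\sigma(\bs a)+\sum_s\sum_{j>j'}a_{s,j}m_{s,j'}-(N-1)p
+\sum_{s,j}\binom{a_{s,j}}2$. Substitute
$\sum_j\binom{a_{s,j}}2=\binom p2-\sum_{j>j'}a_{s,j}a_{s,j'}$.
\end{proof}

For a type $\bs a\ne0$, let $L_s(\bs a)$ be the irreducible
$\gl_{|\bs a|}$-module whose highest weight consists of the numbers
$\la_{s,j}$, repeated $a_{s,j}$ times. Set
$$
c(\bs a)\ =\ \dim\big(L_0(\bs a)\otimes\dots\otimes L_n(\bs a)\big)^{\gl_{|\bs a|}}.
$$
We write $L_s=L_s(\bs m)$ and call $c(S)=c(\bs m)$ the {\it multiplicity}
of $S$.

Every space associated to $S$ lies in
$$
M\ =\ \{f\in\OO\ :\ \ord_sf\ge\rho_{s,1},\ s=0,\dots,n\},\qquad
\dim M=N-\sum_s\la_{s,1}\,.
$$
Prescribing the exponents at $z_s$ defines a Schubert cell in the
Grassmannian of $N$-planes in $M$. The following result is known, see
\cite{EH}, \cite{MV1}, \cite{MTV2}.

\begin{theorem}\label{count}
The intersection of these $n+1$ Schubert cells is finite and has length
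$c(S)$. For real $z_1,\dots,z_n$, it consists of $c(S)$ distinct points.
\end{theorem}

For $V$ associated to $S$, put
$$
M_{s,j}=\{f\in M:\ord_sf\ge\rho_{s,j}\},\qquad V_{s,j}=V\cap M_{s,j},\qquad
Q_{s,j}=(M_{s,j}+V)/V.
$$
The codimension of $Q_{s,j}$ in $M/V$ is $\la_{s,j}-\la_{s,1}$. The tangent
space at $V$ to the $s$-th cell is
$$
\TT_s\ =\ \{\phi\in\Hom_\C(V,M/V)\ :\ \phi(V_{s,j})\subset Q_{s,j}
\text{ for all }j\}.
$$
The codimensions of the $\TT_s$ add up to $N(\dim M-N)$, because
$\sigma(\bs m)=0$. If $c(S)=1$, the intersection is one reduced point.
Therefore we have the following.

\begin{cor}\label{trans}
If $c(S)=1$, there is a unique space $V$ associated to $S$, and the natural
map $\Hom_\C(V,M/V)\to\bigoplus_s\Hom_\C(V,M/V)/\TT_s$ is bijective.\qed
\end{cor}

\section{Recursion for rigid schemes}\label{rec sec}

The construction of this section is Katz's algorithm \cite{Kz}, in the form
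given to it by Oshima \cite{O}. We include a proof, since we need it for
integer exponents and overlapping blocks.

Let $\theta_s=t_s\,d/dt_s$. Put $[u]_m=u(u-1)\cdots(u-m+1)$ for $m>0$ and
$[u]_m=1$ for $m\le0$. Let $S$ be any scheme of order $N$. Let $D$ be a
monic differential operator of order $N$ with coefficients in $\OO$. We say
that $D$ {\it has scheme $S$} if for each $s=0,\dots,n$,
\begin{equation}\label{local}
t_s^{\ep_sN}D\ =\ \sum_{h\ge0}t_s^h\,q_h(\theta_s)\,,\qquad
q_h(u)\ \text{ is divisible by }\ \prod_j\,[u-\rho_{s,j}]_{m_{s,j}-h}\,.
\end{equation}
Applying \eqref{local} to powers of $t_s$, we see that
\begin{equation}\label{lattice}
\ord_sf\ge\rho_{s,j}\quad\Longrightarrow\quad
\ord_sDf\ge\rho_{s,j}+m_{s,j}-\ep_sN\,.
\end{equation}

The class of series in \eqref{local} is closed under left and right
multiplication by power series in $t_s$. Indeed, $q(\theta_s)t_s=t_sq(\theta_s+1)$,
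and both $[u]_m$ and $[u+1]_m$ are divisible by $[u]_{m-1}$. Hence, for
$T=\prod_{s\ge1}t_s^{v_s}$, the operator $TDT^{-1}$ has the scheme obtained
from $S$ by adding $\ord_sT$ to all $\rho_{s,j}$.

Renumber the blocks so that $m_{s,1}=\max_jm_{s,j}$ for every $s$. Set
$$
\ga=\sum_{s=0}^nm_{s,1}-(n-1)N,\qquad \mu=1-\sum_{s=0}^n\rho_{s,1},\qquad
T=\prod_{s=1}^nt_s^{\rho_{s,1}},\qquad R=\prod_{s=1}^nt_s^{N-m_{s,1}}.
$$
Assume that $0<\ga<N$ and that $\ga\le m_{s,1}$ for all $s$. The
{\it reduction} of $S$ is the scheme $S'$ of order $N-\ga$ given by
$m'_{s,1}=m_{s,1}-\ga$, by $m'_{s,j}=m_{s,j}$ for $j\ge2$, and by
\begin{align*}
\rho'_{s,1}&=0,&\rho'_{s,j}&=\rho_{s,j}-\rho_{s,1}-\mu&&(s\ge1,\ j\ge2),\\
\rho'_{0,1}&=1+\mu,&\rho'_{0,j}&=\rho_{0,j}-\rho_{0,1}+1&&(j\ge2).
\end{align*}
Under reduction, $\sum m_{s,j}\rho_{s,j}$ decreases by $\ga$, and
$\sum\binom{m_{s,j}}2-(n-1)\binom N2$ increases by $\ga$. So $S'$ satisfies
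\eqref{fuchs}.

We compute in the division ring of formal series $\sum_{i\le k}u_i(x)\pa^i$
with rational coefficients, where
$\pa^ku=\sum_{i\ge0}\binom ki u^{(i)}\pa^{k-i}$ for all integers $k$.

\begin{lem}\label{up}
If $D'$ has scheme $S'$, then
\begin{equation}\label{rec}
D\ =\ T\,R^{-1}\,\pa^{\ga-\mu}\,R\,D'\,\pa^{\mu}\,T^{-1}
\end{equation}
is a differential operator, and it has scheme $S$.
\end{lem}
\begin{proof}
After conjugation by $T$, we may assume that $\rho_{s,1}=0$ for $s\ge1$.
Then $T=1$ and $\rho_{0,1}=1-\mu$. Put $P'=RD'$ and
$P=\pa^{\ga-\mu}P'\pa^\mu$. The series $P$ has order $N$ and leading
coefficient $R$.

{\it Step 1.} Fix $s\ge1$ and drop it from the notation. We have
$t^l\pa^l=[\theta]_l$ and $\pa^lt^l=[\theta+l]_l$ for $l\ge0$. Since
$N-m_1=|\bs m'|-m_1'$, condition \eqref{local} gives
$P'=\sum_ht^{h-m_1'}q_h(\theta)$, where $q_h$ is divisible by
$[\theta]_{m_1'-h}\prod_{j\ge2}[\theta-\rho_j']_{m_j-h}$. Each term is regular
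at $t=0$. As this holds for all $s\ge1$, the operator $P'$ has polynomial
coefficients and the sum is finite. The two identities above let us write
$$
P'=\sum_{h\ge0}\pa^{m_1'-h}\,r_h(\theta),\qquad
r_h\ \text{ divisible by }\ \prod_{j\ge2}[\theta-\rho'_j]_{m_j-h}\,.
$$
Since $\pa^{-\mu}\theta\,\pa^\mu=\theta-\mu$, we get
\begin{equation}\label{Pfin}
P=\sum_{h\ge0}\pa^{m_1-h}\,r_h(\theta-\mu),\qquad
r_h(\theta-\mu)\ \text{ divisible by }\ \prod_{j\ge2}[\theta-\rho_j]_{m_j-h}\,.
\end{equation}

{\it Step 2.} Now let $s=0$ and drop it from the notation, so that
$\theta=-x\pa$. For $l\ge0$ we have $x^l=(-1)^l\pa^{-l}[\theta-1]_l$. Also
$\deg R=|\bs m'|+m_1=N+m_1'$. Therefore $P'=\sum_hx^{m_1-h}q_h(\theta)$,
where $q_h$ is divisible by $\prod_j[\theta-\rho'_j]_{m'_j-h}$. Thus
$$
P'=\sum_{h\ge0}\pa^{h-m_1}\,r_h(\theta),\qquad
r_h\ \text{ divisible by }\ [\theta-1]_{m_1-h}\prod_j[\theta-\rho'_j]_{m'_j-h}\,.
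$$
For $h<m_1$, this follows from the formula for $x^l$. For $h\ge m_1$, the
$h$-th term is a homogeneous polynomial differential operator of degree
$m_1-h\le0$, so it has the stated form. The divisibility condition is then
empty, since $m_1\ge m'_j$ for all $j$.

We have $\pa^{-\mu}\theta\,\pa^\mu=\theta+\mu$. Hence
$P=\sum_h\pa^{h-m'_1}r_h(\theta+\mu)$, and $r_h(\theta+\mu)$ is divisible by
$$
[\theta-1]_{m'_1-h}\ \prod_j\,[\theta-\rho_j]_{m_j-h}\,.
$$
For $h<m_1'$, the first factor combines with $\pa^{h-m_1'}$ to give
$\pm x^{m_1'-h}$. For $h\ge m_1'$, we have
$\pa^{h-m_1'}=x^{m_1'-h}[-\theta]_{h-m_1'}$. So $P$ is a differential
operator with polynomial coefficients, and $D=R^{-1}P$ satisfies
\eqref{local} at infinity.

{\it Step 3.} Return to $s\ge1$ and to \eqref{Pfin}. For $h\le m_1$, the
$h$-th term equals $t^{h-m_1}[\theta]_{m_1-h}\,r_h(\theta-\mu)$, as required
by \eqref{local}. For $h>m_1$, the $h$-th term is a homogeneous component of
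the polynomial differential operator $P$, so it has the form
$t^{h-m_1}q(\theta)$. No divisibility is required here, since $m_1\ge m_j$
for all $j$.
\end{proof}

Call a scheme {\it rigid} if a sequence of reductions transforms it into a
scheme with only one nonempty block at each point. For a rigid scheme $S$,
define an operator $G_S$ recursively. If $S$ has only one nonempty block at
each point, set
\begin{equation}\label{G0}
G_S\ =\ T\,\pa^N\,T^{-1}.
\end{equation}
Otherwise, take the first reduction $S'$ in such a sequence and set
\begin{equation}\label{G1}
G_S\ =\ T\,R^{-1}\,\pa^{\ga-\mu}\,R\ G_{S'}\ \pa^{\mu}\,T^{-1}.
\end{equation}

\begin{cor}\label{Gscheme}
For a rigid scheme $S$, the operator $G_S$ has scheme $S$.
\end{cor}
\begin{proof}
The operator $\pa^N$ has the scheme with $\rho_{0,1}=1-N$ and
$\rho_{s,1}=0$ for $s\ge1$. Together with \eqref{fuchs}, this settles case
\eqref{G0}. Now apply Lemma \ref{up}.
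\end{proof}

\section{Spaces with flags}\label{flag sec}

Fix a dominant scheme $S$ of type $\bs m$. A {\it flagged space} of type
$\bs a$ is a vector space $X$ with $n+1$ filtrations
$$
X=X_{s,1}\supset X_{s,2}\supset\dots\supset X_{s,k_s+1}=0,\qquad
\dim X_{s,j}/X_{s,j+1}=a_{s,j}\,.
$$
A space $V$ associated to $S$, with its subspaces $V_{s,j}$, is a flagged
space of type $\bs m$.

We write $\Hom$ and $\End$ without a subscript for maps preserving the
filtrations. If $X,Y$ have types $\bs a,\bs b$, a count of linear conditions
gives
\begin{equation}\label{hom}
\dim\Hom(X,Y)\ \ge\ \langle\bs a,\bs b\rangle\,.
\end{equation}
The structures of type $\bs a$ on $\C^p$, $p=|\bs a|$, form a product
$\Fl(\bs a)$ of partial flag varieties. Its dimension is
$p^2-\langle\bs a,\bs a\rangle$. So the $GL_p$-orbit of $X$ is open if and
only if $\dim\End X=\langle\bs a,\bs a\rangle$.

Flagged spaces are the representations with injective maps of a star-shaped
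quiver. Its vertices are the pairs $(s,j)$, with all $(s,1)$ identified to
one central vertex, and its arrows are $(s,j)\to(s,j-1)$. We identify a type
$\bs a$ with the dimension vector having coordinates
$\sum_{j'\ge j}a_{s,j'}$. Then $\sigma$ is a linear function of dimension
vectors, and it is positive on the simple representations at noncentral
vertices.

A representation $X$ is {\it semistable} if $\sigma(X)=0$ and
$\sigma(X')\le0$ for all subrepresentations $X'$. By the positivity just
noted, a semistable representation is a flagged space, and its semistable
subrepresentations carry the induced filtrations. We use four known facts.

\begin{itemize}
\item[(A)] Semistable representations form an abelian category of finite
length. Its simple objects are called {\it stable}, and their endomorphisms
are scalars. Stability and semistability are open conditions \cite{Ki}.

\item[(B)] A semistable space of type $\bs a\ne0$ exists if and only if
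$c(\bs a)>0$. This is \cite{Ki} combined with the saturation theorem
\cite{KT}, \cite{DW1}.

\item[(C)] If $c(\bs m)=1$, all semistable spaces of type $\bs m$ have the
same composition factors. Indeed, the multiplicity remains one when all
highest weights are multiplied by any positive integer. This is Fulton's
conjecture, proved in \cite{KTW}, \cite{B2}; see \cite[Section 7]{BVW} for any
number of factors. So King's moduli space \cite{Ki}, whose points are the
possible collections of composition factors, is a point.

\item[(D)] The dimension vector of an indecomposable representation is a
root of the Kac--Moody root system of the quiver \cite{Kac}. A root has
connected support and coordinates of one sign. Simple reflections preserve
the set of roots and the quadratic form $\langle\bs a,\bs a\rangle$.
\end{itemize}

\begin{lem}\label{term}
Let a type $\bs a\ne0$ be a root with $\langle\bs a,\bs a\rangle=1$. Then
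every scheme of type $b\bs a$, $b\ge1$, is rigid.
\end{lem}
\begin{proof}
We use induction on $p=|\bs a|$, the case $p=1$ being clear. Let $p\ge2$.
The reflection at a noncentral vertex $(s,j)$ interchanges $a_{s,j-1}$ and
$a_{s,j}$. So we may assume that each $a_{s,1}$ is maximal. Put
$\ga=\sum_sa_{s,1}-(n-1)p$. Then $\ga p\ge2\langle\bs a,\bs a\rangle$, so
$\ga>0$.

The reflection at the central vertex subtracts $\ga$ from $p$ and from every
$a_{s,1}$. It gives a root $\bs a'$ with the same noncentral coordinates as
$\bs a$. These are not all zero, since otherwise
$\langle\bs a,\bs a\rangle=p^2$. Hence $p-\ga\ge0$.

If $p-\ga=0$, then $\bs a'$ is supported on a single leg $s_0$ of the star.
Then $a_{s,1}=p$ for $s\ne s_0$, and so $p-\ga=-a_{s_0,1}<0$, a
contradiction. Thus $p-\ga>0$. If some $a_{s,1}-\ga$ were negative, moving it
to the last place would give a root with coordinates of both signs.
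Therefore a scheme of type $b\bs a$ has a reduction of type $b\bs a'$.
\end{proof}

The argument in the next lemma is standard in Schubert calculus, cf.\
\cite{B1}.

\begin{lem}\label{semi}
If $c(S)=1$, the space $V$ associated to $S$ is semistable.
\end{lem}
\begin{proof}
Let $V'\subset V$ be a subspace with the induced filtrations, of type
$\bs a$. It suffices to show that $\sigma(\bs a)\le0$. Let $\TT_s'$ consist
of the maps $V'\to M/V$ sending $V'\cap V_{s,j}$ to $Q_{s,j}$ for all $j$.
Restriction to $V'$ is surjective and sends $\TT_s$ into $\TT'_s$. By
Corollary \ref{trans}, the map
$\Hom_\C(V',M/V)\to\bigoplus_s\Hom_\C(V',M/V)/\TT'_s$ is surjective.
Comparing dimensions, we get
$-|\bs a|\sum_s\la_{s,1}\ge\sum_{s,j}a_{s,j}(\la_{s,j}-\la_{s,1})$, that is,
$\sigma(\bs a)\le0$.
\end{proof}

Let $c(S)=1$. Write $\bs m$ as a sum of as many nonzero types $\bs a$ with
$c(\bs a)>0$ as possible. Collecting equal terms, we get
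\begin{equation}\label{dec}
\bs m\ =\ b_1\bs a^1+\dots+b_\ell\,\bs a^\ell .
\end{equation}
In other words, we split the highest weights as finely as possible into
pieces which still have an invariant. The condition $c(\bs a)>0$ amounts to
$\sigma(\bs a)=0$ and Horn's finite list of linear inequalities for the
$\la_{s,j}$, see \cite{BVW}.

Formula \eqref{dec} is the $\sigma$-stable decomposition of Derksen and
Weyman \cite{DW2}. Parts (i) and (ii) below are instances of their theory.

\begin{theorem}\label{chain}
Let $c(S)=1$ and let $V$ be the space associated to $S$.
\begin{itemize}
\item[(i)] The decomposition \eqref{dec} is unique. Each $\bs a^i$ is a root
with $\langle\bs a^i,\bs a^i\rangle=1$, and it is the type of a unique stable
space $E_i$.
\item[(ii)] The summands can be numbered so that
\begin{equation}\label{order}
\langle\bs a^i,\bs a^{i'}\rangle=0\qquad\text{for all}\ \ i<i'.
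\end{equation}
\item[(iii)] For any such numbering, there is a chain of semistable subspaces
$0=V_0\subset V_1\subset\dots\subset V_\ell=V$ with
$V_i/V_{i-1}\cong E_i^{\oplus b_i}$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{semi} and (B), the types of the composition factors of $V$
decompose $\bs m$ into types with $c(\bs a)>0$. Given any such decomposition,
choose a semistable space of each type. By (C), their direct sum has the same
composition factors as $V$. So the number of summands is maximal exactly when
they are the types of these factors.

Let $X$ be a direct sum of some of the factors of $V$, and let $X'$ be
semistable of the same type. Add the remaining factors to $X'$ and apply (C).
We conclude that
\begin{equation}\label{same}
X'\ \text{has the same composition factors as}\ X.
\end{equation}
In particular, there is only one stable space $E_i$ of type $\bs a^i$. By
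(A), its orbit is open, so $\langle\bs a^i,\bs a^i\rangle=\dim\End E_i=1$. By
(D), $\bs a^i$ is a root.

(ii) Take a nonempty set $I$ of indices and put
$\bs b=\sum_{i\in I}\bs a^i$. Semistable spaces form a dense open subset of
$\Fl(\bs b)$. By \eqref{same}, each of them contains some $E_i$, $i\in I$. So
there is an $i\in I$ such that the points having a subspace of type $\bs a^i$
are dense in $\Fl(\bs b)$. The variety of pairs, formed by a point of
$\Fl(\bs b)$ and a subspace of type $\bs a^i$, has dimension
$\dim\Fl(\bs b)+\langle\bs a^i,\bs b-\bs a^i\rangle$. Hence
$\langle\bs a^i,\bs b-\bs a^i\rangle\ge0$.

For $i'\ne i$ we have $\Hom(E_i,E_{i'})=0$, and so
$\langle\bs a^i,\bs a^{i'}\rangle\le0$ by \eqref{hom}. Therefore
$\langle\bs a^i,\bs a^{i'}\rangle=0$ for all $i'\in I\setminus\{i\}$. Start
with the set of all indices, put such an $i$ first, remove it, and repeat.

(iii) Suppose that $V_{i-1}$ has been found. Then $V/V_{i-1}$ is semistable
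of type $\sum_{i'\ge i}b_{i'}\bs a^{i'}$. By \eqref{hom} and \eqref{order},
$\dim\Hom(E_i,V/V_{i-1})\ge b_i$. Since $E_i$ is simple,
$E_i^{\oplus b_i}$ embeds in $V/V_{i-1}$. Let $V_i$ be the preimage of its
image.
\end{proof}

\section{The kernel of the operator $G_S$}

In general, an operator with a given integer scheme may have logarithmic
solutions, and it need not be unique. The next lemma excludes both
possibilities in the case we need.

\begin{lem}\label{unique}
Let $U$ be a space associated to a dominant scheme $S$ of type $\bs m$.
Assume that the orbit of the flagged space $U$ is open in $\Fl(\bs m)$. Then
every operator $D$ with scheme $S$ equals $D_U$.
\end{lem}
\begin{proof}
By the Borel--Weil theorem, $c(S)$ is the dimension of the space of
invariant sections of a line bundle on $\Fl(\bs m)$. There is an open orbit,
so $c(S)\le1$. Since $U$ exists, $c(S)=1$, and Corollary \ref{trans} applies
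to $U$. We will construct from $D$ a vector tangent to all the Schubert
cells.

For a basis $f_1,\dots,f_N$ of $U$, set
$$
g_i\ =\ (-1)^{N-i}\,W(f_1,\dots,\widehat{f_i},\dots,f_N)\,/\,W(f_1,\dots,f_N).
$$
By Lemma \ref{wr}, $g_i\in\OO$. The tensor $\sum_if_i\otimes g_i$ does not
depend on the basis. For $f\in U$, consider the $U$-valued one-form
$$
\omega(f)\ =\ \sum_if_i\otimes g_i\,(Df)\,dx\,.
$$
It has no poles outside $z_0,\dots,z_n$. Let $A_s(f)\in U$ be its residue at
$z_s$. Then $\sum_sA_s=0$.

Fix $s$ and choose the basis with distinct orders $e_1,\dots,e_N$ at $z_s$.
By \eqref{ordW}, $\ord_sg_i=\ep_s(N-1)-e_i$. The order of $dx$ is $\ep_s-1$.
Let $f\in U_{s,j}$ and $\eta=\rho_{s,j}+m_{s,j}$. By \eqref{lattice},
\begin{equation}\label{form}
\ord_s\big(g_i\,(Df)\,dx\big)\ \ge\ \eta-e_i-1\,.
\end{equation}
This form can have a residue only if $e_i\ge\eta$, that is, only if
$f_i\in U_{s,j+1}$. Thus $A_s(U_{s,j})\subset U_{s,j+1}$.

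Let $\mathfrak p_s\subset\End_\C U$ be the stabilizer of the $s$-th
filtration. We have shown that $\tr(A_sB)=0$ for $B\in\mathfrak p_s$. Since
the orbit is open, the map
$\End_\C U\to\bigoplus_s\End_\C U/\mathfrak p_s$ is surjective. So for any
$B_0,\dots,B_n\in\End_\C U$ there is a $B$ with $B-B_s\in\mathfrak p_s$ for
all $s$. Then $\sum_s\tr(A_sB_s)=\tr\big((\sum_sA_s)B\big)=0$. Hence all
$A_s$ vanish.

It follows that the forms $g_i(Df)\,dx$ have primitives in $\OO$. The formula
$$
\phi(f)\ =\ \sum_if_i\int g_i\,(Df)\,dx
$$
defines a linear map $\phi:U\to\OO/U$, which does not depend on the basis or
on the primitives. By variation of constants, $D_U\phi(f)=Df$.

Take again $f\in U_{s,j}$, and choose the primitives with no constant term in
$t_s$. By \eqref{form}, $\phi(f)$ has a representative of order at least
$\eta$ at $z_s$. Taking $j=1$ for every $s$, we see that $\phi$ takes values
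in $M/U$. Taking arbitrary $j$, we see that $\phi\in\TT_s$ for every $s$. By
Corollary \ref{trans}, $\phi=0$. So $D$ annihilates $U$, and $D=D_U$.
\end{proof}

In particular, if $S$ is also rigid, then $U$ is the kernel of $G_S$ by
Corollary \ref{Gscheme}.

\section{Differential equation for a space of multiplicity one}
\label{main sec}

Let $S$ be a dominant scheme with $c(S)=1$. Take the decomposition
\eqref{dec}, numbered as in \eqref{order}. For $i=1,\dots,\ell$, define
$S_i$ to be the array of type $b_i\bs a^i$ with entries
\begin{equation}\label{Si}
\rho^{\,i}_{s,j}\ =\ \rho_{s,j}+\sum_{i'<i}b_{i'}\big(a^{i'}_{s,j}-\ep_s|\bs a^{i'}|\big).
\end{equation}
Thus each block of $S$ is shared among $S_1,S_2,\dots$ from the bottom up,
and the share of $S_i$ is shifted by the total order of its predecessors.

\begin{theorem}\label{main}
Let $S$ be a dominant scheme with $c(S)=1$, and let $V$ be the space
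associated to $S$. Then $S_1,\dots,S_\ell$ are rigid schemes, and
$$
D_V\ =\ G_{S_\ell}\cdots G_{S_2}\,G_{S_1}\,,
$$
where the factors are given by \eqref{G0} and \eqref{G1}.
\end{theorem}
\begin{proof}
Take the chain $V_1\subset\dots\subset V_\ell$ of Theorem \ref{chain}. The
space $V_i$ has type $\bs b=\sum_{i'\le i}b_{i'}\bs a^{i'}$, so exactly
$b_{s,j}$ of its exponents lie in the block $(s,j)$. We have
$\sigma(\bs b)=0$, and $\langle\bs b,\bs m-\bs b\rangle=0$ by \eqref{order}.
By Lemma \ref{lowest}, the smallest possible sum of such exponents is
$(n-1)\binom{|\bs b|}2$. By Lemma \ref{wr}, this is also the largest possible
sum. Therefore the exponents of $V_i$ are the $b_{s,j}$ smallest elements of
each block, and the Wronskian of $V_i$ has no zeros outside $z_0,\dots,z_n$.

Put $U_i=D_{V_{i-1}}(V_i)$, where $D_{V_0}=1$. Then
$D_{V_i}=D_{U_i}D_{V_{i-1}}$, and it remains to prove that
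$D_{U_i}=G_{S_i}$.

Let $f_1,\dots,f_p$ be a basis of $V_{i-1}$. We have
$$
D_{V_{i-1}}f\ =\ W(f_1,\dots,f_p,f)\,/\,W(f_1,\dots,f_p),
$$
so $U_i\subset\OO$. If $\ord_sf$ is not an exponent of $V_{i-1}$, then
$\ord_sD_{V_{i-1}}f=\ord_sf-\ep_sp$ by \eqref{ordW}. Hence the exponents of
$U_i$ are the elements of the blocks of $S_i$. With $p'=\dim U_i$, their sum
is
$$
(n-1)\Big(\binom{p+p'}2-\binom p2-pp'\Big)\ =\ (n-1)\binom{p'}2 .
$$
So $S_i$ is a scheme. It is rigid by Lemma \ref{term}. After deletion of its
empty blocks it is dominant, and $U_i$ is associated to it.

For each $s$, the quotient $V_i/V_{i-1}$ has a basis represented by functions
whose orders at $z_s$ are the exponents of $V_i$ that are not exponents of
$V_{i-1}$. This basis is adapted to the $s$-th filtration of the quotient,
and $D_{V_{i-1}}$ shifts all its orders by the same amount. Therefore
$D_{V_{i-1}}$ induces an isomorphism of flagged spaces
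$E_i^{\oplus b_i}\cong V_i/V_{i-1}\to U_i$. Consequently
$$
\dim\End U_i\ =\ b_i^2\ =\ \langle b_i\bs a^i,b_i\bs a^i\rangle ,
$$
and the orbit of $U_i$ is open. By Corollary \ref{Gscheme} and Lemma
\ref{unique}, $G_{S_i}=D_{U_i}$.
\end{proof}

\begin{cor}\label{cor}
If $c(S)=1$, then $D_V$ has the form \eqref{word}. For fixed $N$ and $n$, the
dominant schemes of multiplicity one fall into finitely many families, on
each of which the integers in \eqref{word} are affine functions of the
$\rho_{s,j}$.
\end{cor}
\begin{proof}
Each reduction lowers the order and adds two powers of $\pa$. So a factor of
order $p$ contains at most $2p-1$ powers of $\pa$. A family is specified by
$\bs m$ and by the numbered decomposition \eqref{dec}. These data determine
the types of all reductions, and \eqref{Si} and the formulas for $\mu$ and
$\rho'_{s,j}$ are affine in the $\rho_{s,j}$.
\end{proof}

\noindent{\bf Example.}
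Let $z_1=0$, $z_2=1$. The spaces of \cite{MV3} have exponents
$0=e_0<e_1<\dots<e_r$ at $0$ and $0,k+1,\dots,k+r$ at $1$. Their degrees are
$e_i+k-\nu_i$, where $\nu_i\ge0$ and $\nu_0+\dots+\nu_r=k$. Here $c=1$ by
Pieri's rule. In terms of $\theta=x\pa$, the operator of \cite{MV3} is
$$
(x-1)^kx^{-r-1}\Big(x\prod_{i=0}^r(\theta-e_i+\nu_i+1)
-\prod_{i=0}^r(\theta-e_i)\Big)(x-1)^{-k-1}.
$$
Since $x^e\pa^\nu x^{\nu-e}=[\theta-e+\nu]_\nu$, it can be written in the form
\eqref{word} as $\mathcal L\,\pa\,\mathcal R^{-1}$, where
\begin{align*}
\mathcal L&=(x-1)^kx^{-r-1}\,
\prod_{i=1}^r\big(x^{e_i+1}\pa^{\nu_i+1}x^{\nu_i-e_i}\big)\ x\,(x-1)^{-\nu_0},\\
\mathcal R&=(x-1)^{k+1}\,
\prod_{i=1}^r\big(x^{e_i}\pa^{\nu_i}x^{\nu_i-e_i}\big)\ (x-1)^{-\nu_0-1}.
\end{align*}
The solution $\mathcal R(1)$ is the Rodrigues expression for the
Jacobi--Pi\~neiro polynomial.

\medskip
\noindent{\bf Example.}
Take the exponents $0,3,6$ at both $0$ and $1$, and the degrees $1,4,10$.
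Here $c=1$, but the scheme is not rigid and has one accessory parameter. The
highest weights $(4,2,0)$, $(4,2,0)$, $(-1,-3,-8)$ split into
$(2,0)$, $(2,0)$, $(-1,-3)$ and $(4)$, $(4)$, $(-8)$, in this order. With
$w=x(x-1)$, Theorem \ref{main} gives
$$
D_V\ =\ \big(w^4\,\pa\,w^{-4}\big)\,
\big(w^{-1}\,\pa^{-1}\,w^2\,\pa\,w^{-1}\,\pa^2\big).
$$

\medskip

For $N=2$ and $n=2$, Theorem \ref{main} gives the hypergeometric equation
for Jacobi polynomials. Equations for Jacobi--Pi\~neiro polynomials were also
constructed in \cite{CV}. The expectation that the Gaudin model is explicitly
solvable when the multiplicity is one is discussed in \cite{LMV}, where the
product of an arbitrary module and the vector representation is treated in
types B, C, D.

The operators $G_S$ of Section \ref{rec sec} come from \cite{O}. That work
proves uniqueness under a nonresonance condition on the exponents, and it
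also studies factorizations, as well as polynomial solutions of rigid
equations of Okubo type. The relation between Katz's algorithm and
star-shaped quivers is due to Crawley-Boevey \cite{CB}. The new points here
are that multiplicity one forces a factorization into rigid operators, which
fixes all accessory parameters, and that Lemma \ref{unique} identifies the
factors. The factorization is an analogue for operators of the product
formula for Littlewood--Richardson coefficients on the faces of the Horn
cone, see \cite{DW2}.

\section{The sum of the operators for arbitrary multiplicity}\label{sum sec}

Let $S$ be any dominant scheme with $\rho_{s,1}\ge0$ for $s\ge1$, so that the
associated spaces consist of polynomials. Let $d_1>\dots>d_N$ be the
prescribed degrees. For $s\ge1$, let $\chi_s(y_1,\dots,y_N)$ be the character
of $L_s$, a Schur polynomial. For $I\subset\{1,\dots,N\}$, put
$$
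\Delta_I=\prod_{i,j\in I,\ i<j}(y_i-y_j),\qquad
\chi_{s,I}=\Delta_I^{-1}\Big(\prod_{i\in I}y_i\frac{\pa}{\pa y_i}\Big)
\big(\Delta_I\,\chi_s\big).
$$

\begin{theorem}\label{sum}
The sum of the operators $D_V$ over the spaces $V$ associated to $S$, counted
with their intersection multiplicities, is the coefficient of
$y_1^{d_1}\cdots y_N^{d_N}$ in
$$
\prod_{1\le i<j\le N}(y_i-y_j)\
\sum_{I_0\sqcup I_1\sqcup\dots\sqcup I_n=\{1,\dots,N\}}\ \
\prod_{s=1}^n\frac{\chi_{s,I_s}}{(z_s-x)^{|I_s|}}\ \ \pa^{|I_0|}.
$$
\end{theorem}
\begin{proof}
Let $e_{ij}^{(s)}$ be the standard generators of $\gl_N$ acting in the $s$-th
factor of $L=L_1\otimes\dots\otimes L_n$. Consider the row determinant
$$
\DD\ =\ \sum_{\pi}\sgn(\pi)\,B_{1,\pi(1)}\cdots B_{N,\pi(N)},\qquad
B_{ij}=\delta_{ij}\,\pa+\sum_{s=1}^n\frac{e^{(s)}_{ji}}{z_s-x}\,.
$$
Its coefficients commute with $\gl_N$. By the main result of \cite{MTV2},
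the algebra which they generate on the space of singular vectors of weight
$(d_1-N+1,\dots,d_N)$ is isomorphic to the coordinate ring of the
intersection in Theorem \ref{count}. The isomorphism sends the coefficients
of $\DD$ to those of $D_V$, and the space of singular vectors is the
coregular representation. So the required sum is the trace of $\DD$ on this
space. Put $y=\operatorname{diag}(y_1,\dots,y_N)$. By the Weyl character
formula, this trace is the coefficient of $y_1^{d_1}\cdots y_N^{d_N}$ in
$\prod_{i<j}(y_i-y_j)\,\tr_L(y\,\DD)$.

We move all $\pa$ to the right, beginning with the last row, as in the
Capelli identity of \cite{MTV1}. For $F=\prod_s(z_s-x)^{-h_s}$ we have
$$
B_{ij}\,F\ =\ F\,\Big(\delta_{ij}\,\pa
+\sum_{s=1}^n\frac{e^{(s)}_{ji}+h_s\delta_{ij}}{z_s-x}\Big).
$$
Let $I_0$ be the set of rows in which the first term is chosen, and let
$I_s$ be the set of rows in which the $s$-th term of the sum is chosen. Write
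$h_I(i)=\#\{i'\in I: i'>i\}$. Then
$$
\DD\ =\ \sum_{I_0,\dots,I_n}\ \sum_{\pi|_{I_0}=\mathrm{id}}\sgn(\pi)\
\prod_{s=1}^n\ \prod_{i\in I_s}
\frac{e^{(s)}_{\pi(i),i}+h_{I_s}(i)\,\delta_{\pi(i),i}}{z_s-x}\ \ \pa^{|I_0|},
$$
where each product over $i$ is taken in increasing order.

A term contributes to $\tr_L(y\,\DD)$ only if it has weight zero in every
$L_s$, that is, only if $\pi(I_s)=I_s$ for all $s$. The sum over these $\pi$
is the product of the Capelli elements $C_{I_s}$ of the subalgebras
$\gl_{I_s}$, acting in the factors $L_s$.

For $|I|=p$, the element $C_I$ is central in $U(\gl_I)$. It acts on the
irreducible module of highest weight $\nu$ by $\prod_{i=1}^p(\nu_i+p-i)$, see
\cite{HU}. The same number is the eigenvalue of
$\prod_{i\in I}y_i\,\pa/\pa y_i$ on $\Delta_I$ times the character of that
module. Restrict $L_s$ to the sum of $\gl_I$ and the diagonal matrices. We
obtain $\tr_{L_s}(y\,C_I)=\chi_{s,I}$, and the theorem follows.
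\end{proof}

For $c(S)=1$, Theorem \ref{sum} is a second formula for $D_V$. It does not
use the decomposition \eqref{dec}. For any multiplicity, the individual
spaces are described by eigenvalues of commuting matrices in \cite{MTV2}, and
in Pl\"ucker coordinates in \cite{KP}.

\medskip
\noindent{\bf Remark.}
The hypothesis $c(S)=1$ in Theorem \ref{main} cannot be dropped. For real
$z_1,\dots,z_n$, it is necessary for the exponents to determine the operator,
by Theorem \ref{count}. Moreover, already for $c(S)=2$, it can happen that no
operator with the given exponents and polynomial kernel has the form
\eqref{word}. Take the exponents $0,2,4$ at both $0$ and $1$, and the degrees
$1,3,5$. Then $c(S)=2$. A direct check shows that the two spaces are
$$
\operatorname{span}\,\big\langle\,(1+4u)x-u,\ \ x^4(x-u-4),\ \
(x-1)^4(x-u)\,\big\rangle,\qquad u^2+3u+1=0.
$$
The root of the linear polynomial is $(5\pm\sqrt5)/10$. So neither operator
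has coefficients in $\Q(x)$, while for $z_1=0$, $z_2=1$ every product
\eqref{word} does.

\end{document}
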